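\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\tits}{\partial_T}
\newcommand{\simp}{\partial_\triangle}
\newcommand{\absimp}{\mathfrak R_\triangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Homotopy equivalence of cubical boundaries]{A short proof of the homotopy equivalence of boundaries of cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
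\subjclass[2020]{20F65; 51F99}
\keywords{CAT(0) cube complex, Tits boundary, simplicial boundary, Roller boundary}

\begin{document}

\begin{abstract}
Fern\'os, Futer, and Hagen proved that the Tits boundary, the simplicial boundary, and the simplicial Roller boundary of a finite-dimensional CAT(0) cube complex have the same homotopy type, through maps that commute with automorphisms up to homotopy. We give a short, self-contained proof, which treats cuboid metrics at the same time. We construct a cycle of three maps between the boundaries, and observe that going once around the cycle is homotopic to the identity. With a little more work, the maps and homotopies become strictly equivariant.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A CAT(0) cube complex can be studied through its geodesics or through its hyperplanes, and each point of view comes with its own notion of a direction at infinity. A theorem of Fern\'os, Futer, and Hagen \cite{FFH} says that the resulting boundaries agree up to homotopy. The purpose of this paper is to give a short proof of that theorem.

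\subsection{Three boundaries}
Let $X$ be a finite-dimensional CAT(0) cube complex, not necessarily locally finite. We compare the following spaces, each of which carries an action of $\Aut(X)$.

\begin{enumerate}
\item The \emph{Tits boundary} $\tits X$ consists of the asymptote classes of CAT(0) geodesic rays, with the topology of the Tits metric \cite{BH}. See Section~\ref{Sec:Tits}.

\item The \emph{simplicial boundary} $\simp X$ is a simplicial complex built from sets of hyperplanes that resemble the set crossed by a ray. It was introduced by Hagen, who related it to $\tits X$ when $X$ is fully visible \cite[Section 3]{Hagen}. See Definition~\ref{Def:Simp}.

\item The \emph{simplicial Roller boundary} $\absimp X$ of \cite{FFH} is the order complex of Guralnik's poset of \emph{Roller classes} \cite{Guralnik}, which are points of the Roller boundary up to finite distance. See Definition~\ref{Def:Roller}.
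\end{enumerate}

\subsection{Main results}
Following \cite{FFH}, a homotopy equivalence $f$ between $G$--spaces is called a \emph{$G{\sim}$homotopy equivalence} if $fg\simeq gf$ for every $g\in G$. The first two results are Theorems~A and~B of that paper.

\begin{thmi}[Fern\'os--Futer--Hagen]\label{Thm:A}
For every finite-dimensional CAT(0) cube complex $X$, there are $\Aut(X){\sim}$homotopy equivalences
\[
\simp X\longrightarrow\absimp X\longrightarrow\tits X,
\]
which form a commutative triangle with their composition. This holds for both the weak and the metric topology on the two simplicial complexes.
\end{thmi}

Suppose that a group $G$ acts on $X$ by automorphisms. A \emph{$G$--admissible rescaling} is a $G$--invariant function $\rho$ on the set of hyperplanes, with $0<\inf\rho\leq\sup\rho<\infty$. Giving length $\rho(h)$ to the edges dual to $h$ turns each cube into a Euclidean box, and defines a CAT(0) \emph{cuboid metric} $d^\rho$ on $X$.

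\begin{thmi}[Fern\'os--Futer--Hagen]\label{Thm:B}
For every $G$--admissible rescaling $\rho$, the spaces $\tits(X,d^\rho)$, $\tits X$, $\simp X$, and $\absimp X$ are $G{\sim}$homotopy equivalent.
\end{thmi}

Our method also removes the qualification ``up to homotopy'' from the equivariance.

\begin{thmi}\label{Thm:C}
Give $\simp X$ and $\absimp X$ the weak topology. Then the four spaces in Theorem~\ref{Thm:B} are $G$--homotopy equivalent: the maps, their homotopy inverses, and the homotopies can all be chosen $G$--equivariant.
\end{thmi}

\subsection{Ingredients of the proof}
Each Roller class $v$ determines a subset of each boundary, consisting of the directions that use only the hyperplanes of $v$, up to finitely many exceptions. These subsets are a simplex $S_v\subset\simp X$, a cone $R_v\subset\absimp X$, and a convex set $T_v\subset\tits X$ of diameter at most $\pi/2$. Call a map between two of the boundaries \emph{filtered} if, for every $v$, it sends the subset indexed by $v$ into the subset indexed by $v$. A filtered map from a boundary to itself is easily seen to be homotopic to the identity. It therefore suffices to construct filtered maps
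\begin{equation}\label{Eqn:Cycle}
\tits X\xrightarrow{\ \Phi_S\ }\simp X\xrightarrow{\ \Phi_R\ }\absimp X\xrightarrow{\ \Phi_T\ }\tits X.
\end{equation}
The second map takes least upper bounds, and the third is built cell by cell. The main point is the first map. Lemma~\ref{Lem:Lebesgue} shows that the rays in a small Tits ball all have a vertex of $\simp X$ in common, where ``small'' depends only on $\dim X$. This gives a partition of unity on $\tits X$, which we use as the barycentric coordinates of $\Phi_S$.

The proof in \cite{FFH}, which to our knowledge is the only earlier one, compares nerves of covers. To do so, it determines which hyperplanes are crossed by the interior points of a Tits geodesic, thickens a closed cover of $\tits X$ without changing its nerve, and removes the Roller classes that no CAT(0) ray represents. None of these steps is needed here, and we use no nerve theorem. Beyond textbook facts about CAT(0) spaces and cube complexes, we quote only the theorems of Ramsey and Dilworth, and Dowker's comparison of the two topologies on a simplicial complex.

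Several ingredients come from earlier work. The coordinates in Section~\ref{Sec:Background} are those of Ardila, Owen, and Sullivant \cite{AOS}. Dilworth's theorem was applied to intervals in \cite{BCGNW,AOS}, and in combination with Ramsey's theorem in \cite{Hagen:Facing}. Lemma~\ref{Lem:Order} is known from Genevois \cite[Appendix A]{Genevois}, and the content of Section~\ref{Sec:Simp} is close to \cite[Section 3]{Hagen} and \cite[Section 6]{FFH}. The Roller class of a ray is due to Guralnik \cite{Guralnik}. The sets $T_v$ are the sets $Q(v)$ of \cite{FLM,FFH}, and Lemma~\ref{Lem:Tv} is proved in \cite[Section 8]{FFH} by a different argument. Counts of the hyperplanes between two rays at a small angle appear in \cite[Section 9]{FFH}, where they control the thickening. Finally, the inductions in Section~\ref{Sec:Proof} are instances of the classical carrier lemma \cite[Lemma 10.1]{Bjorner}.

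\subsection{Section breakdown}
Section~\ref{Sec:Background} describes $X$ and its Roller classes in terms of a partial order on the hyperplanes. Section~\ref{Sec:Simp} constructs $\Phi_R$, and Section~\ref{Sec:Tits} constructs $\Phi_S$. Section~\ref{Sec:Proof} constructs $\Phi_T$ and proves the three theorems.

\section{Cube complexes and the Roller boundary}\label{Sec:Background}

This section fixes notation and recalls standard facts; see \cite{Sageev,Roller,BH} for background. From now on, $X$ is a CAT(0) cube complex of dimension $D$, with $1\leq D<\infty$. We fix an action of $G$ on $X$ and a $G$--admissible rescaling $\rho$, and write $d=d^\rho$ and $\tits X=\tits(X,d)$. Theorem~\ref{Thm:A} concerns the case $\rho\equiv1$ and $G=\Aut(X)$. Simplicial complexes have the weak topology unless we say otherwise.

\subsection{Hyperplanes and ideals}
Let $\W$ be the set of hyperplanes, and fix a vertex $o$. Removing the open carrier of $h\in\W$ leaves two half-spaces. We write $h^-$ for the one containing $o$, and $h^+$ for the other.

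Write $h<k$ if $k^+\subsetneq h^+$, or equivalently if $h$ separates $o$ from $k$. This is a partial order in which every element has finitely many predecessors. In particular, every infinite chain has the form $h_1<h_2<\cdots$. Two incomparable hyperplanes $h,k$ either cross or are \emph{inconsistent}, meaning that $h^+\cap k^+=\varnothing$. At most $D$ hyperplanes can cross pairwise.

\begin{definition}[Ideal]
An \emph{ideal} is a downward closed subset of $\W$ that contains no inconsistent pair.
\end{definition}

Sageev--Roller duality takes the following form; compare \cite[Section 2]{AOS}. Sending a vertex to the set of hyperplanes that separate it from $o$ identifies $X^{(0)}$ with the set of finite ideals. The vertex sets of cubes are the families $\{I\setminus B:B\subset A\}$, where $A$ is a set of maximal elements of a finite ideal $I$.

Dilworth's theorem \cite{Dilworth} says that a poset, finite or not, whose antichains have at most $n$ elements is a disjoint union of at most $n$ chains. Incomparable elements of an ideal cross, so every ideal $I$ has a partition into chains
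\begin{equation}\label{Eqn:Chains}
I=C_1\sqcup\dots\sqcup C_r,\qquad r\leq D.
\end{equation}

\subsection{Coordinates and the metric}
For $x\in X$ and $h\in\W$, let $x_h$ be $0$ on $h^-$, be $\rho(h)$ on $h^+$, and vary linearly across the carrier of $h$. By the above description of the cubes, this identifies $X$ with the set of $x\in\prod_h[0,\rho(h)]$ such that
\begin{equation}\label{Eqn:Coordinates}
\supp x\text{ is a finite ideal, and }x_h=\rho(h)\text{ whenever }h<k\in\supp x.
\end{equation}
The vertex $o$ is the origin, and $d(x,y)$ is the infimum of the $\ell^2$--lengths of polygonal paths in $X$ from $x$ to $y$. We have
\begin{equation}\label{Eqn:Bilip}
d(x,y)\leq\|x-y\|_1\leq\sqrt D\,d(x,y).
\end{equation}
The second inequality is checked cube by cube. For the first, pass through the coordinatewise minimum of $x$ and $y$ to reduce to the case where $y_h\leq x_h$ for all $h$. Then lower the coordinates of $x$ to those of $y$ one at a time, always choosing a maximal $h$ at which they differ.

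For a downward closed set $I\subset\W$, let $X_I=\{x\in X:\supp x\subset I\}$. Setting the coordinates outside $I$ to zero defines a retraction $\pi_I\colon X\to X_I$ that does not increase lengths.

The space $(X,d)$ is complete and CAT(0), and its geodesic segments are polygonal. For $\rho\equiv1$, see \cite[Chapters I.7 and II.5]{BH}. Rescaling is bilipschitz, so it preserves completeness. The other two properties can be checked in the subcomplexes $X_I$ with $I$ finite, because these are isometrically embedded (by $\pi_I$), and every finite subset of $X$ lies in one of them. For these finite complexes, the same references apply, since rescaling does not change the links.

Since $\pi_I$ is a $1$--Lipschitz retraction and geodesics are unique, every $X_I$ is closed and convex. This includes $h^-=\{x:x_h=0\}$, for which $I=\{k:k\not\geq h\}$.

\subsection{Roller classes}
Subsets of $\W$ are \emph{commensurate} if their symmetric difference is finite. We write $[A]$ for the commensurability class of $A\subset\W$, and $[A]\leq[B]$ if $A\setminus B$ is finite. This partial order is $G$--invariant.

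The Roller compactification of $X$ is the closure of $X^{(0)}$ in $2^\W$, which is the set of all ideals. The ideal $I$ lies on the side $h^+$ of $h$ if $h\in I$, and on the side $h^-$ otherwise.

\begin{definition}[Simplicial Roller boundary]\label{Def:Roller}
A \emph{Roller class} is the commensurability class of an infinite ideal. The complex $\absimp X$ has a vertex for each Roller class and a simplex for each finite chain of Roller classes. For a Roller class $v$, let $R_v$ be the subcomplex spanned by the classes $w\leq v$. It is a cone with apex $v$.
\end{definition}

Moving $o$ changes the ideal describing a Roller point by a finite set. Hence the Roller classes do not depend on $o$, and $G$ acts on them through its action on $\W$. In \cite{FFH}, Roller classes are ordered using half-spaces. The next lemma checks that this gives the same order.

\begin{lemma}\label{Lem:Order}
Let $I,J$ be infinite ideals. Then $[I]\leq[J]$ if and only if every half-space that contains all ideals in $[I]$ also contains all ideals in $[J]$.
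\end{lemma}

\begin{proof}
Suppose that $[I]\leq[J]$. Let $J'\in[J]$ be an ideal, and let $h\in\W$. Set $I'=I\cap J'$ if $h\notin J'$, and $I'=(I\cap J')\cup\{k:k\leq h\}$ if $h\in J'$. Then $I'$ is an ideal in $[I]$ on the same side of $h$ as $J'$. This gives the condition on half-spaces.

Conversely, all but finitely many $h\in I$ lie in an infinite chain of \eqref{Eqn:Chains}. Such an $h$ belongs to every ideal commensurate with $I$. The condition on half-spaces, applied to $h^+$, gives $h\in J$.
\end{proof}

\section{The simplicial boundary}\label{Sec:Simp}

In this section, we recall the definition of $\simp X$ and construct the map $\Phi_R$.

\begin{definition}[UBS, simplicial boundary]\label{Def:Simp}
A \emph{unidirectional boundary set}, or \emph{UBS}, is an infinite set $\U\subset\W$ with the following properties.
\begin{itemize}
\item It is \emph{inseparable}: a hyperplane separating two members of $\U$ belongs to $\U$.
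\item It is \emph{unidirectional}: no member of $\U$ has infinitely many members on each of its sides.
\item It has no \emph{facing triple}: no three members bound pairwise disjoint half-spaces.
\end{itemize}
The vertices of $\simp X$ are the minimal elements of the poset of commensurability classes of UBSes. A finite set of vertices spans a simplex if it has an upper bound in this poset.
\end{definition}

\begin{lemma}[UBSes and Roller classes]\label{Lem:UBS}
The following hold.
\begin{enumerate}[$(1)$]
\item\label{Itm:IdealUBS} Every infinite ideal is a UBS.
\item\label{Itm:Finite} Below any Roller class there are finitely many classes of UBSes. At least one and at most $D$ of them are vertices of $\simp X$.
\item\label{Itm:Join} For each simplex $\sigma$ of $\simp X$, there is a least Roller class $v(\sigma)$ lying above all vertices of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
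\ref{Itm:IdealUBS} Let $I$ be an infinite ideal. A hyperplane separating two members of $I$ separates one of them from $o$, so it belongs to $I$. Disjoint members of $I$ are comparable. Hence, for $h\in I$, the members of $I$ lying in $h^-$ are among the finitely many predecessors of $h$. Also, three pairwise disjoint members form a chain, which is not a facing triple.

\smallskip
\ref{Itm:Finite} Decompose an infinite ideal $I$ as in \eqref{Eqn:Chains}, and let $\U$ be a UBS with $[\U]\leq[I]$. By inseparability, $\U\cap C_i$ is an interval of $C_i$, so it is finite or cofinite in $C_i$. Thus $\U$ is commensurate with the union of a nonempty collection of the infinite chains $C_i$. This leaves finitely many classes. One of them is $[I]$, so at least one is minimal. If two minimal classes involve the same infinite chain, then their representatives intersect in a UBS, so the classes are equal. Hence there are at most $D$ minimal classes.

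\smallskip
\ref{Itm:Join} Let $\U$ be a UBS whose class lies above the vertices of $\sigma$. It contains neither $D+1$ pairwise crossing hyperplanes nor three pairwise inconsistent ones. By Ramsey's theorem its antichains have bounded size, so by Dilworth's theorem it is a finite union of chains. Let $\U'$ be the union of the infinite chains among these. If $h,k\in\U'$ were inconsistent, then $h^+$ and $k^+\subset h^-$ would both contain infinitely many members of $\U$, contrary to unidirectionality. So the downward closure of $\U'$ is an ideal, whose class lies above $[\U]$.

By \ref{Itm:Finite}, we can now choose a Roller class $[I]$ that is minimal among those above the vertices of $\sigma$. If $[J]$ is any Roller class above these vertices, then so is $[I\cap J]$. Hence $[I]=[I\cap J]\leq[J]$.
\end{proof}

By Lemma~\ref{Lem:UBS}, the vertices of $\simp X$ below a Roller class $v$ span a simplex, which we call $S_v$. Every simplex $\sigma$ is a face of $S_{v(\sigma)}$.

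\begin{prop}\label{Prop:PhiR}
There is a continuous $G$--equivariant map $\Phi_R\colon\simp X\to\absimp X$ with $\Phi_R(S_v)\subset R_v$ for every Roller class $v$.
\end{prop}

\begin{proof}
The assignment $\sigma\mapsto v(\sigma)$ is equivariant and order-preserving, so it defines an equivariant simplicial map from the barycentric subdivision of $\simp X$ to $\absimp X$. If $\sigma\subset S_v$, then $v(\sigma)\leq v$.
\end{proof}

\section{The Tits boundary}\label{Sec:Tits}

This section contains the two geometric steps of the proof, Lemmas~\ref{Lem:Tv} and~\ref{Lem:Lebesgue}. We use the following facts, which hold in any complete CAT(0) space with a basepoint $o$.

\begin{enumerate}[(T1)]
\item\label{Itm:Angle} Each boundary point $a$ is represented by a unique unit-speed ray $\gamma_a$ from $o$, and the angular metric $\angle$ on the boundary satisfies
\[
2\sin\frac{\angle(a,b)}2=\lim_{t\to\infty}\frac{d(\gamma_a(t),\gamma_b(t))}t.
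\]
See \cite[II.8.2 and II.9.8(4)]{BH}.
\item\label{Itm:CAT1} The metric $\angle$ is complete and CAT(1). In particular, points at angle less than $\pi$ are joined by a unique geodesic, which depends continuously on its endpoints. See \cite[II.9.13 and II.1.4]{BH}.
\item\label{Itm:Convex} If $Y$ is a closed convex set containing $o$, and $\gamma_a$ stays within bounded distance of $Y$, then $\gamma_a$ lies in $Y$. Indeed, $d(\gamma_a(t),Y)$ is a convex function of $t$ \cite[II.2.5]{BH}.
\end{enumerate}

The Tits metric is the length metric induced by $\angle$. By \ref{Itm:CAT1}, the two agree at distances less than $\pi$, so they define the same topology, and we work with $\angle$. By \ref{Itm:Angle}, the boundary $\partial Y$ of a closed convex set $Y\ni o$ is isometrically embedded in $(\tits X,\angle)$.

\subsection{The Roller class of a ray}
For $a\in\tits X$, define
\[
\W(a)=\bigcup_{t\geq0}\supp\gamma_a(t)=\{h\in\W:a\notin\partial h^-\}.
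\]
The two descriptions agree by \ref{Itm:Convex}. Since each $h^-$ is convex, the supports increase with $t$, so $\W(a)$ is an ideal. It is infinite, because $\|\gamma_a(t)\|_1\geq t$ by \eqref{Eqn:Bilip}.

\begin{definition}[The map $\psi$ and the sets $T_v$]
Let $\psi(a)$ be the Roller class $[\W(a)]$. For a Roller class $v$, let $T_v=\{a\in\tits X:\psi(a)\leq v\}$.
\end{definition}

Moving $o$ changes $h^-$ for only finitely many $h$. Hence $\psi$ does not depend on $o$, and is $G$--equivariant. Note that the sets $T_v$ cover $\tits X$, and that $T_w\subset T_v$ when $w\leq v$.

\begin{lemma}[Shape of $T_v$]\label{Lem:Tv}
Each $T_v$ is nonempty, complete, and convex, and has diameter at most $\pi/2$. In particular, it is contractible.
\end{lemma}

\begin{proof}
Write $v=[I]$ for an ideal $I$.

\smallskip
\textbf{$T_v$ is the boundary of $X_I$:} If $a\in\partial X_I$, then $\W(a)\subset I$, so $a\in T_v$. Conversely, if $\W(a)\setminus I$ is finite, then $\gamma_a$ stays within bounded distance of $\pi_I\circ\gamma_a$ by \eqref{Eqn:Bilip}, so $a\in\partial X_I$ by \ref{Itm:Convex}.

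\smallskip
\textbf{$T_v$ is nonempty:} Using \eqref{Eqn:Chains}, define
\begin{equation}\label{Eqn:Embedding}
e\colon X_I\to\R^r,\qquad e(x)=\Big(\sum_{h\in C_1}x_h,\ \dots,\ \sum_{h\in C_r}x_h\Big).
\end{equation}
By \eqref{Eqn:Coordinates}, the differences $x_h-y_h$ do not change sign along a chain, so $e$ preserves $\ell^1$--distances. Thus the complete space $X_I$ is bilipschitz to a subset of $\R^r$, and is therefore proper. It is unbounded, since $I$ contains arbitrarily large finite ideals and $\inf\rho>0$. By the Arzel\`a--Ascoli theorem, it contains a ray.

\smallskip
\textbf{Diameter:} Since $I$ has no inconsistent pair, \eqref{Eqn:Coordinates} shows that $X_I$ is closed under the coordinatewise maximum $\vee$. This operation satisfies
\[
\|x\vee y-x'\vee y'\|_2^2\leq\|x-x'\|_2^2+\|y-y'\|_2^2,
\]
as one sees in each coordinate. So, for $a,b\in T_v$ and $t>0$, the polygonal path
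\[
s\longmapsto\gamma_a(t-s)\vee\gamma_b(s),\qquad 0\leq s\leq t,
\]
joins $\gamma_a(t)$ to $\gamma_b(t)$ in $X_I$ and has length at most $\sqrt2\,t$. By \ref{Itm:Angle}, $\angle(a,b)\leq\pi/2$.

\smallskip
\textbf{Conclusion:} By \ref{Itm:CAT1} applied to $X_I$, the set $T_v$ is complete, and any two of its points are joined by a geodesic in $T_v$. This is the unique geodesic between them in $\tits X$. Thus $T_v$ is convex, and contracts along geodesics to any of its points.
\end{proof}

\subsection{A map to the simplicial boundary}
Set $\epsilon=\frac12D^{-3/2}$.

\begin{lemma}[Nearby rays share a vertex]\label{Lem:Lebesgue}
For every $a\in\tits X$, there is a vertex $u$ of $\simp X$ such that $u\leq\psi(b)$ for all $b$ with $\angle(a,b)<2\epsilon$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be the vertices below $\psi(a)$. By Lemma~\ref{Lem:UBS}, $1\leq n\leq D$. If the lemma fails, then for each $i$ there is a point $b_i$ with $\angle(a,b_i)<2\epsilon$ and $u_i\not\leq\psi(b_i)$. No vertex lies below the class of the ideal
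\[
F=\W(a)\cap\W(b_1)\cap\dots\cap\W(b_n),
\]
so $F$ is finite, again by Lemma~\ref{Lem:UBS}. Every coordinate outside $F$ vanishes identically on $\gamma_a$ or on some $\gamma_{b_i}$. Together with \eqref{Eqn:Bilip}, this gives
\begin{align*}
t\leq\|\gamma_a(t)\|_1&\leq\sum_{h\in F}\rho(h)+\sum_{i=1}^n\|\gamma_a(t)-\gamma_{b_i}(t)\|_1\\
&\leq\sum_{h\in F}\rho(h)+\sqrt D\,\sum_{i=1}^nd(\gamma_a(t),\gamma_{b_i}(t)).
\end{align*}
Divide by $t$ and let $t\to\infty$. By \ref{Itm:Angle}, we obtain $1\leq\sqrt D\sum_i\angle(a,b_i)<2\epsilon D^{3/2}=1$, a contradiction.
\end{proof}

\begin{prop}\label{Prop:PhiS}
There is a continuous $G$--equivariant map $\Phi_S\colon\tits X\to\simp X$ with $\Phi_S(T_v)\subset S_v$ for every Roller class $v$.
\end{prop}

\begin{proof}
For each vertex $u$ of $\simp X$, define
\[
Z_u=\{b\in\tits X:u\not\leq\psi(b)\},\qquad\phi_u(a)=\max\{0,\ \angle(a,Z_u)-\epsilon\},
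\]
where $\angle(a,\varnothing)=\pi$. Each $\phi_u$ is continuous. By Lemma~\ref{Lem:Lebesgue}, at every point some $\phi_u$ is positive. If $\angle(a,b)<\epsilon$ and $\phi_u(b)>0$, then $a\notin Z_u$, so $u$ is a vertex of $S_{\psi(a)}$. Hence the formula
\[
\Phi_S(b)=\frac{\sum_u\phi_u(b)\,u}{\sum_u\phi_u(b)}
\]
maps the open $\epsilon$--ball about each point $a$ continuously into the single simplex $S_{\psi(a)}$. So $\Phi_S$ is well-defined and continuous, and $\Phi_S(a)\in S_{\psi(a)}\subset S_v$ for $a\in T_v$. It is equivariant because $G$ acts by isometries and $gZ_u=Z_{gu}$.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Proof}

We now complete the cycle \eqref{Eqn:Cycle}. Recall that a continuous map between two of the boundaries is \emph{filtered} if it respects the families $(T_v)$, $(S_v)$, $(R_v)$, as in Propositions~\ref{Prop:PhiR} and~\ref{Prop:PhiS}. For a simplex $\tau$ of $\absimp X$, we write $\max\tau$ for its largest vertex. Thus $\tau\subset R_v$ exactly when $\max\tau\leq v$.

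\subsection{Homotopy equivalence of the three boundaries}

\begin{prop}\label{Prop:PhiT}
There is a filtered map $\Phi_T\colon\absimp X\to\tits X$.
\end{prop}

\begin{proof}
We map each simplex $\tau$ into $T_{\max\tau}$, by induction on dimension. Send a vertex $v$ to any point of $T_v$. If $\dim\tau>0$, then $\partial\tau$ has already been mapped into $T_{\max\tau}$. This set is contractible by Lemma~\ref{Lem:Tv}, so the map extends over $\tau$.
\end{proof}

\begin{lemma}\label{Lem:SelfMaps}
A filtered map $f$ from any of the three boundaries to itself is homotopic to the identity.
\end{lemma}

\begin{proof}
In $\tits X$, the points $a$ and $f(a)$ both lie in $T_{\psi(a)}$, so $\angle(a,f(a))\leq\pi/2$. By \ref{Itm:CAT1}, moving at constant speed along the geodesic from $a$ to $f(a)$ defines a homotopy.

In $\simp X$, a simplex $\sigma$ and its image both lie in the simplex $S_{v(\sigma)}$, so the straight-line homotopy is defined and continuous.

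In $\absimp X$, we build a homotopy that maps $\tau\times[0,1]$ into $R_{\max\tau}$, by induction on $\dim\tau$. On the boundary of $\tau\times[0,1]$ the map is already prescribed, and takes values in $R_{\max\tau}$. It extends because $R_{\max\tau}$ is a cone.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:A} and~\ref{Thm:B}]
By Propositions~\ref{Prop:PhiR}, \ref{Prop:PhiS}, and~\ref{Prop:PhiT}, the compositions
\[
\Phi_T\Phi_R\Phi_S,\qquad\Phi_S\Phi_T\Phi_R,\qquad\Phi_R\Phi_S\Phi_T
\]
are filtered. By Lemma~\ref{Lem:SelfMaps}, they are homotopic to identity maps. So each map in \eqref{Eqn:Cycle} is a homotopy equivalence, with homotopy inverse the composition of the other two.

The maps $\Phi_S$ and $\Phi_R$ are equivariant. A homotopy inverse $q$ of an equivariant map $p$ is a $G{\sim}$homotopy equivalence, since $qg\simeq qgpq=qpgq\simeq gq$. This applies to $\Phi_T$. Hence $\Phi_R$, $\Phi_T$, and $\Phi_T\Phi_R$ form a commutative triangle of $G{\sim}$homotopy equivalences.

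By Dowker's theorem \cite{Dowker}, the identity map of a simplicial complex, from the weak topology to the metric topology, is a homotopy equivalence. It is equivariant, so composing with it and with its homotopy inverse gives the same conclusion for the metric topology.

Taking $\rho\equiv1$ and $G=\Aut(X)$ proves Theorem~\ref{Thm:A}. Since $\simp X$ and $\absimp X$ do not depend on the rescaling, applying the result to both $\rho$ and $1$ proves Theorem~\ref{Thm:B}.
\end{proof}

\subsection{Strict equivariance}
This subsection is needed only for Theorem~\ref{Thm:C}. To remove the choices from the above proof, we need a canonical point in each $T_v$. As in \cite{FLM,FFH}, we use the circumcenter. Its existence can be seen directly.

\begin{lemma}\label{Lem:Center}
There are points $c_v\in T_v$ such that $gc_v=c_{gv}$ for all $g\in G$ and all Roller classes $v$.
\end{lemma}

\begin{proof}
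A complete CAT(1) space of radius less than $\pi/2$ has a unique circumcenter \cite[II.2.7]{BH}. Since $g$ maps $T_v$ isometrically onto $T_{gv}$, it suffices to show that $T_v$ has radius less than $\pi/2$.

Suppose that $a_1,\dots,a_N\in T_v$ have pairwise angles greater than $\pi/3$, and let $e$ be the map \eqref{Eqn:Embedding}. By \ref{Itm:Angle} and \eqref{Eqn:Bilip}, for large $t$ the points $e(\gamma_{a_i}(t))/t$ are $1$--separated in the $\ell^1$--ball of radius $\sqrt D$ about $0\in\R^r$. So $N$ is bounded. Take $N$ maximal, so that every $b\in T_v$ is within $\pi/3$ of some $a_i$.

Let $p_1=a_1$, and let $p_i$ be the midpoint of $p_{i-1}$ and $a_i$. On the unit sphere, the midpoint of $x$ and $y$ is $(x+y)/\|x+y\|_2$. As all angles in $T_v$ have nonnegative cosine, the CAT(1) inequality gives
\[
\cos\angle(p_i,b)\geq\tfrac12\big(\cos\angle(p_{i-1},b)+\cos\angle(a_i,b)\big)\qquad\text{for all }b\in T_v.
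\]
Hence $\cos\angle(p_N,b)\geq2^{1-N}\max_i\cos\angle(a_i,b)\geq2^{-N}$ for all $b\in T_v$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Contract $T_v$ to $c_v$ along geodesics, and contract $R_v$ to $v$ along straight lines. In either case, call the contraction $H_v$. Then $H_{gv}(gx,s)=gH_v(x,s)$.

In Proposition~\ref{Prop:PhiT}, send the vertex $v$ to $c_v$. Every remaining choice in that proposition and in Lemma~\ref{Lem:SelfMaps} is an extension of a map $f$ from the boundary of a convex cell $P$, which is either $\tau$ or $\tau\times[0,1]$. Let $p$ be the barycenter of $P$, and use the extension
\[
(1-s)q+sp\longmapsto H_{\max\tau}(f(q),s),\qquad q\in\partial P,\quad s\in[0,1].
\]
Since $G$ permutes the cells by affine maps, this rule commutes with $G$. By induction on dimension, $\Phi_T$ is equivariant, and so is the homotopy from the identity to $\Phi_R\Phi_S\Phi_T$. The other two homotopies follow geodesics or straight lines between equivariant maps, so they are equivariant as well. Applying this to both $\rho$ and $1$ completes the proof.
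\end{proof}

\begin{thebibliography}{BCG{\etalchar{+}}09}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AOS12]{AOS}
F.~Ardila, M.~Owen, and S.~Sullivant, \emph{Geodesics in CAT(0) cubical complexes}, Adv. in Appl. Math. \textbf{48} (2012), 142--163.

\bibitem[Bj\"o95]{Bjorner}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, pp.~1819--1872.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem[BCG+09]{BCGNW}
J.~Brodzki, S.~J. Campbell, E.~Guentner, G.~A. Niblo, and N.~J. Wright, \emph{Property A and CAT(0) cube complexes}, J. Funct. Anal. \textbf{256} (2009), 1408--1431.

\bibitem[Dil50]{Dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem[Dow52]{Dowker}
C.~H. Dowker, \emph{Topology of metric complexes}, Amer. J. Math. \textbf{74} (1952), 555--577.

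\bibitem[FFH24]{FFH}
T.~Fern\'os, D.~Futer, and M.~Hagen, \emph{Homotopy equivalent boundaries of cube complexes}, Geom. Dedicata \textbf{218} (2024), Paper No.~33, arXiv:2303.06932.

\bibitem[FLM18]{FLM}
T.~Fern\'os, J.~L\'ecureux, and F.~Math\'eus, \emph{Random walks and boundaries of CAT(0) cubical complexes}, Comment. Math. Helv. \textbf{93} (2018), 291--333.

\bibitem[Gen20]{Genevois}
A.~Genevois, \emph{Contracting isometries of CAT(0) cube complexes and acylindrical hyperbolicity of diagram groups}, Algebr. Geom. Topol. \textbf{20} (2020), 49--134.

\bibitem[Gur06]{Guralnik}
D.~Guralnik, \emph{Coarse decompositions of boundaries for CAT(0) groups}, arXiv:math/0611006.

\bibitem[Hag13]{Hagen}
M.~F. Hagen, \emph{The simplicial boundary of a CAT(0) cube complex}, Algebr. Geom. Topol. \textbf{13} (2013), 1299--1367. Corrigendum: arXiv:2004.01182.

\bibitem[Hag20]{Hagen:Facing}
M.~F. Hagen, \emph{Large facing tuples and a strengthened sector lemma}, arXiv:2005.09536.

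\bibitem[Rol98]{Roller}
M.~A. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg, 1998.

\bibitem[Sag95]{Sageev}
M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\end{thebibliography}

\end{document}
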